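\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Remark}{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\let\hat=\widehat

\begin{document}

\title{Local rank and disjointness from infinitely divisible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that ergodic automorphisms of positive local rank, in
particular those of finite rank, are disjoint from all ergodic systems
generated by infinitely divisible stationary processes. This settles a
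conjecture on Gaussian systems and a question on Poisson suspensions
stated by Kanigowski and Lema\'nczyk. For a weakly mixing automorphism
of positive local rank, disjointness persists after joining it with any
system which is joining prime of some finite order.
\end{abstract}

\maketitle

\section*{Introduction}

Furstenberg's disjointness \cite{Fu} gives a strong way of saying that
two classes of dynamical systems are unrelated. One class for which it
has been much studied consists of ergodic Gaussian systems, ergodic
Poisson suspensions and systems generated by ergodic infinitely
divisible stationary processes. We call their products and factors
\emph{ID systems} (see Section~\ref{Def} for the precise definitions).
The main result of this paper, Proposition~\ref{main}, is that
\begin{center}
\emph{every ergodic automorphism of positive local rank\\ is disjoint from
every ID system.}
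\end{center}
No mixing, rigidity or spectral assumption is made on either side. The
result applies to all automorphisms of finite rank, hence to all ergodic
interval exchange transformations.

Lema\'nczyk, Parreau and Roy \cite{Le-Pa-Ro} proved that ID systems are
disjoint from \emph{joining prime} systems. These include distally
simple systems, and systems whose maximal spectral type is singular to
all convolutions of two continuous measures. Ku\l aga-Przymus and
Parreau \cite{Ku-Pa} treated the larger classes JP($n$), $n\geq1$, of
systems whose ergodic joinings with a product of weakly mixing systems
involve at most $n$ coordinates. Some automorphisms of finite rank are
covered in this way, for instance the partially mixing ones. However, a
rank one automorphism may be an infinite product of weakly mixing
systems, and then it lies in no class JP($n$). In
Proposition~\ref{joint} we obtain a statement which contains the
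theorems on ID systems just quoted: every ergodic joining of a JP($n$)
system with a weakly mixing (possibly trivial) system of positive local
rank is disjoint from all ID systems.

The study of the rank of ID systems goes back to de la Rue \cite{Ru},
who showed that ergodic Gaussian systems have local rank zero. Parreau
and Roy \cite{Pa-Ro} proved that a Poisson suspension of rank one would
have to be rigid, and they report Ryzhikov's observation that the same
holds for positive local rank. Janvresse, Roy and de la Rue
\cite{Ja-Ro-Ru} proved disjointness from systems of positive local rank
for a special family of mildly mixing Poisson suspensions. For certain
permutations, almost every interval exchange is disjoint from ID systems
by \cite{De-Fr-Le-Pa} and \cite{Br-Fr}. In their survey \cite{Ka-Le},
Kanigowski and Lema\'nczyk conjecture that Gaussian systems are disjoint
from automorphisms of rank one, and even of positive local rank, and
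they ask the same question for Poisson suspensions. Both statements
follow from our result. It also follows that every ergodic Poisson
suspension, rigid or not, has local rank zero.

We use positive local rank only through the following consequence. On a
set of positive measure, the Fourier coefficients of a long piece of
trajectory of a function are nearly dominated by a deterministic
square-summable sequence (Section~\ref{Per}). On the other side, as in
\cite{Le-Pa-Ro}, we split an ID system into many independent copies of a
smaller one. We show in Section~\ref{Small} that each copy, however
small, can move a normalized Fourier coefficient by a fixed amount. In
Section~\ref{Disj} these contributions are added up by means of Riesz
products, as in Sidon's classical argument for lacunary series, and the
sum exceeds the deterministic bound. Two lemmas in Section~\ref{Conc}
ensure that this happens on the given set of positive measure.

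Several ideas are borrowed. In Section~\ref{Small}, the decomposition of
kernels is modelled on the regularity lemma of De and Servedio
\cite{De-Se} (see also \cite{He-Ma-Po}), and the fact that small
contractions give Gaussian limits comes from \cite{Nu-Pe} and
\cite{Pe-So-Ta-Ut}. The proof of Lemma~\ref{rwm} is inspired by Popa's
use of malleability \cite{Po}. We prove the versions that we need.

\section{Basic definitions and notation}\label{Def}

All systems are automorphisms of standard probability Borel spaces, and
we identify factors with invariant $\sigma$-algebras. We refer to
\cite{Gl} for joinings. Two ergodic systems are disjoint as soon as
their only ergodic joining is the product measure. We will use the
following standard property (see \cite[Chapter~9]{Gl}):
\beq\label{relwm}
\parbox[c]{11cm}{\em if $X$ is ergodic, $W\to X$ is relatively weakly
mixing and $X'\to X$ is any extension, then all invariant functions of
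the relative product $X'\times_XW$ come from $X'$; when $X'$ is ergodic,
so do all eigenfunctions.}
\eeq

An ergodic automorphism $R$ of $(Z,\mu)$ has \emph{positive local rank}
if there are $\beta>0$ and Rokhlin towers
$\{R^jB_l:0\leq j<h_l\}$, with $h_l\to\infty$ and
$h_l\,\mu(B_l)\geq\beta$, such that for each $f\in L^2(\mu)$
\beq\label{locrank}
\int_{\bigcup_{j<h_l}R^jB_l}|f-f_l|^2\,d\mu\to0,
\eeq
where $f_l$ is equal on each level to the mean of $f$ on that level.
Such systems are also called \emph{locally rank one}. Aperiodic ergodic
automorphisms of finite rank have this property; see \cite{Fe}.

An ergodic $R$ is JP($n$) if, in every ergodic joining of $R$ with a
product $S_1\times\dots\times S_k$ of $k>n$ weakly mixing systems, there
are $k-n$ of the $S_i$ which are jointly independent of $R$ and the
other $n$ taken together.

A \emph{L\'evy system} $X$ is the product of two systems, either of
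which may be trivial. The first is the Gaussian system of an orthogonal
operator with continuous spectrum on a separable real Hilbert space $H$.
The second is the Poisson suspension of an automorphism of a standard
$\sigma$-finite space $(Y,m)$ with no invariant set of finite positive
measure. L\'evy systems are weakly mixing. An \emph{ID system} is a
factor of a L\'evy system. By the Maruyama representation, every ergodic
infinitely divisible stationary process generates an ID system
(\cite{Ma}, \cite{Ro}; see also \cite{Av-Ro}). Since disjointness passes
to factors, we only need to consider L\'evy systems, and we may suppose
that $m$ is non-atomic.

Write $H=L^2(Y',m')$ with $m'$ non-atomic. Let $E=Y'\sqcup Y$, and
denote the measure on $E$ again by $m$. Let $M$ be the random measure on
$E\times[0,1]$, with control measure $m\ot\mathrm{Leb}$, which is a white
noise over $Y'$ and an independent compensated Poisson process over $Y$.
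Letting the dynamics act trivially on $[0,1]$, we get a L\'evy system
$(\Omega,\PP,T)$. For an interval $A\subset[0,1]$ put
$x_A=M(\,\cdot\times A)$. Each $x_A$ generates a weakly mixing factor,
disjoint intervals give independent factors, and $x=x_{[0,1]}$ generates
a copy of $X$, whose $\sigma$-algebra we denote by $\cb$.

\emph{The extension $\Omega\to X$ is relatively weakly mixing.} Indeed,
consider the analogous random measure on $E\times[0,1]^2$. Its two
projections on $E\times[0,1]$ are conditionally independent over their
common projection on $E$. So the relative square of $\Omega$ over $X$ is
a factor of a L\'evy system, hence ergodic. Any joining of $R$ with $X$
will be extended relatively independently to $\Omega$. By (\ref{relwm})
this preserves ergodicity. We keep the letters $\PP$, $\E$ and $T$ for
the extended joining.

We now recall some facts on multiple integrals; see \cite{Pe-Ta} and
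\cite{La-Pe}. They are usually stated separately for the Gaussian and
Poisson cases, and the mixed case follows by independence. A
\emph{kernel of order $n$} is an element of $L^2(E^n,m^n)$. Let $I_n^A$
be the multiple integral with respect to $x_A$, and write
$I^t_n=I_n^{[0,t]}$. For symmetric $\vf$ we have
$\E|I_n^A(\vf)|^2=n!\,|A|^n\|\vf\|_2^2$. Every $F\in L^2(\cb)$ has a
unique expansion $F=\sum_{n\geq0}I^1_n(\vf_n)$ with symmetric kernels.
The projections on the chaoses commute with $T$, and
\beq\label{cond}
\E(F\,|\,x_A)=\sum_{n\geq0}I_n^A(\vf_n).
\eeq
For $y\in Y$, let $D_yF$ be the increment of $F$ when a point is added
at $y$ to the Poisson process. For $y\in Y^k$ put
$D_y=D_{y_1}\cdots D_{y_k}$. If $F=\sum_nI_n^t(\vf_n)$, then for a.e.\
$y\in Y^k$
\beq\label{diff}
D_yF=\sum_{j\geq0}\frac{(j+k)!}{j!}\,I^t_j\bigl(\vf_{j+k}(y,\cdot)\bigr),
\eeq
provided that $F$ is bounded or that the right-hand side is in
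$L^2(m^k\ot\PP)$.

For a kernel $g$ of order $n$, not necessarily symmetric, we put
$$
\|g\|_*=\max_{\emptyset\neq S\subset\{1,\dots,n\}}\
\mathop{\rm ess\,sup}_{y\in Y^S}\|g(y,\cdot)\|_2 .
$$
Here the variables indexed by $S$ are fixed in the Poisson part $Y$, and
the norm is taken in the remaining ones. By (\ref{diff}),
\beq\label{bounded}
\mbox{\em the kernels of a function $G\in L^2(\cb)$ with $|G|\leq1$
satisfy $\|g_n\|_*\leq2^n$.}
\eeq
If $g$ and $h$ have finite $\|\cdot\|_*$, the \emph{product formula}
expresses $I^t(g)I^t(h)$ as a finite sum of integrals $I^t(g\star h)$.
To form $g\star h$, one matches some variables of $g$ with as many
variables of $h$ and identifies the two variables of each pair. Each
common variable is then either integrated against $tm$, or kept and
restricted to $Y$. All choices occur once. By the Cauchy--Schwarz
inequality,
\beq\label{star}
\|g\star h\|_2\leq
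\begin{cases}\|g\|_*\|h\|_2&\mbox{if some common variable is kept,}\\
\|g\|_2\|h\|_2&\mbox{otherwise.}\end{cases}
\eeq
These bounds also justify the extension of the formula from bounded
kernels with support of finite measure.

\section{Local rank and dominated periodograms}\label{Per}

Put $e(\theta)=e^{2\pi i\theta}$. Given integers $L=L_l\to\infty$, let
$\Theta_l=\{j/L:0\leq j<L\}$. For a square-integrable function $G$ on a
system with automorphism $T$, we write
$$
\hat G(\theta)=\frac1L\sum_{n=0}^{L-1}e(-n\theta)\,G\circ T^n.
$$
The index $l$ will often be omitted, and sums over $\theta$ always run
over $\Theta_l$. For every real $\alpha$, Parseval's identity reads
\beq\label{parseval}
\sum_\theta\hat G(\theta-\alpha)\overline{\hat{G'}(\theta-\alpha)}
=\frac1L\sum_{n=0}^{L-1}(G\overline{G'})\circ T^n .
\eeq
We write $u_\theta\approx v_\theta$ when
$\sum_\theta\|u_\theta-v_\theta\|_2^2\to0$ as $l\to\infty$. For fixed
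$n$, the $L^2$ norm of
$\hat G(\theta)\circ T^n-e(n\theta)\hat G(\theta)$ is at most
$2|n|\|G\|_2/L$, so
\beq\label{shift}
\hat G(\theta)\circ T^n\approx e(n\theta)\,\hat G(\theta).
\eeq

We say that $f\in L^\infty(\mu)$ has a \emph{dominated periodogram} if
there exist $L_l\to\infty$ and numbers $a_\theta=a_{l,\theta}>0$,
$\theta\in\Theta_l$, with
$\|a\|^2:=\sup_l\sum_\theta a_\theta^2<\infty$, such that for every
$\vep>0$ the sets
$$
U_{l,\vep}=\Bigl\{z\in Z:\
\sum_\theta\bigl(|\hat f(\theta)(z)|-a_\theta\bigr)_+^2\leq\vep^2\Bigr\}
$$
satisfy $\liminf_l\mu(U_{l,\vep})>0$. The numbers $a_\theta$ must not
depend on $\vep$.

\begin{Prop}\label{dom}
If $R$ has positive local rank, then every bounded function has a
dominated periodogram.
\end{Prop}
\begin{proof}
Let $w_j$ be the value of $f_l$ on $R^jB_l$. Put
$L=\lfloor h_l/2\rfloor$ and
$$
a_\theta=\Bigl|\frac1L\sum_{n<L}e(-n\theta)w_n\Bigr|+L^{-1/2},
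$$
so that $\|a\|\leq\|f\|_\infty+1$. Fix $0<\delta<1$ and let
$z\in R^jB_l$ with $j\leq\delta L$. The vector
$(f_l(R^nz))_{n<L}=(w_{j+n})_{n<L}$ differs in at most $j$ places from a
cyclic shift of $(w_n)_{n<L}$. Cyclic shifts preserve the moduli of
Fourier coefficients, so
$$
\Bigl(\sum_\theta\bigl(|\hat f(\theta)(z)|-a_\theta\bigr)_+^2\Bigr)^{1/2}
\leq2\|f\|_\infty\sqrt\delta+
\Bigl(\frac1L\sum_{n<L}|f-f_l|^2(R^nz)\Bigr)^{1/2}.
$$
For large $l$ these points $z$ form a set of measure at least
$\delta\beta/3$. The integral over this set of the square of the last
term tends to $0$ by (\ref{locrank}). It remains to choose $\delta$ with
$2\|f\|_\infty\sqrt\delta<\vep$.
\end{proof}

\section{Conditioning on a small part of a L\'evy system}\label{Small}

As $t\to0$, the conditional expectations $\E(F|x_{[0,t]})$ of a centered
function tend to $0$ in $L^2$. The aim of this section is to show that
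they nevertheless keep taking values of a fixed size, in a form which
applies to sequences of functions. The dynamics plays no role here.

A \emph{family} $\vf$ consists of a finite measure space $(V,\pi)$ of
parameters and of symmetric kernels $\vf_n(p)$ of all orders $n\geq0$,
depending measurably on $p\in V$. For $0<t\leq s\leq1$ we put
$$
\|\vf\|_{(s)}^2=\int\sum_nn!\,s^n\|\vf_n(p)\|_2^2\,d\pi(p),\qquad
\vf^{[t]}=\sum_nI_n^t(\vf_n(p)).
$$
The latter is an element of $L^2(\pi\ot\PP)$ when $\|\vf\|_{(s)}<\infty$.
A sequence of families $\vf_l$, over spaces $(V_l,\pi_l)$ of bounded
mass, is called \emph{evanescent} if $\sup_l\|\vf_l\|_{(s)}<\infty$ for
some $s$ and if, for each $c>0$, there are arbitrarily small $t>0$ such
that
\beq\label{evan}
(\pi_l\ot\PP)\bigl(|\vf_l^{[t]}|>c\bigr)\to0\quad\mbox{as }l\to\infty.
\eeq
If each $V_l$ is a point of mass one, we say that there is no parameter.
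A sequence of kernels $g_l$ of a fixed order $\geq1$ is \emph{flat} if
it is bounded in $L^2$ and $\|g_l\|_*\to0$.

\begin{Lemma}\label{flat}
Let $(\vf_l)$ be evanescent with no parameter. Let $g^1,\dots,g^r$ be
flat sequences whose orders have sum $n$. Then
$\langle\vf_{l,n},\,g^1_l\ot\dots\ot g^r_l\rangle\to0$.
\end{Lemma}
\begin{proof}
A splitting of the variables of a kernel into two non-empty groups turns
it into a Hilbert--Schmidt operator. Suppose first that each $g^i$ is
\emph{irreducible}, meaning that for every splitting the operator norm
of $g^i_l$ tends to $0$. Taking real and imaginary parts, we may assume
that the $g^i$ are real.

Fix $\tau\in\R^r$ and let $g=\sum_i\tau_ig^i_l$, a formal sum of kernels
of various orders. For a real kernel $h$ of order $k$ put
$J(h)=t^{-k}I^t_k(h)$, and extend $J$ by linearity. Define
$$
Q_{j,l}=J(g^{\ot j}),\qquad v_l=\E Q_{1,l}^2,\qquad
\alpha_{j,l}=\E\bigl(\vf_l^{[t]}Q_{j,l}\bigr).
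$$
Since $\E(\vf_l^{[t]}J(h))=k!\langle\vf_{l,k},h\rangle$, the number
$\alpha_{j,l}$ does not depend on $t\leq s$ and is bounded in $l$. It is
a homogeneous polynomial of degree $j$ in $\tau$. The coefficient of
$\tau_1\cdots\tau_r$ in $\alpha_{r,l}$ is
$r!\,n!\,\langle\vf_{l,n},g^1_l\ot\dots\ot g^r_l\rangle$. It is thus
enough to show that $\alpha_{r,l}\to0$ for each $\tau$. We may assume
that $\alpha_{j,l}\to\alpha_j$ for all $j$, and we have to prove that
$\alpha_r=0$.

Fix $c>0$ and $t\leq s$ satisfying (\ref{evan}). By the product formula
and (\ref{star}), each $Q_{j,l}$ is bounded in $L^4$ uniformly in $l$.
We claim that
\beq\label{hermite}
Q_{1,l}Q_{j,l}-Q_{j+1,l}-j\,v_l\,Q_{j-1,l}\to0\quad\mbox{in }L^2
\qquad(j\geq1).
\eeq
Indeed, expand $J(g^i)J(g^{i_1}\ot\dots\ot g^{i_j})$ by the product
formula. The empty matchings give $Q_{j+1,l}$. The terms in which a
common variable is kept tend to $0$ by flatness and (\ref{star}). In any
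other term, $g^i$ is matched with some block $g^{i_u}$. Unless this uses
all the variables of both $g^i$ and $g^{i_u}$, their contraction tends
to $0$ in $L^2$ by irreducibility, and so does the whole term by the
Cauchy--Schwarz inequality. The remaining terms, in which $g^i$ is
matched exactly with one block, add up to $j\,v_l\,Q_{j-1,l}$. This
proves (\ref{hermite}).

Along a subsequence, $v_l\to v$ and
$(\vf_l^{[t]},Q_{1,l},Q_{2,l},\dots)$ converges in law to some
$(\xi,Q_1,Q_2,\dots)$. By (\ref{evan}), $|\xi|\leq c$. By
(\ref{hermite}), $Q_j=H_j(Q_1)$, where the $H_j$ are the monic Hermite
polynomials for the variance $v$. The $L^2$ and $L^4$ bounds give
$\E Q_j=0$ for $j\geq1$ and $\E(\xi Q_j)=\alpha_j$. The first of these
equalities shows that $Q_1$ has the moments, hence the law, of a
centered Gaussian variable of variance $v$. Therefore, for all real $u$,
$$
\Bigl|\sum_j\frac{u^j}{j!}\,\alpha_j\Bigr|
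=\bigl|\E\bigl(\xi\,e^{uQ_1-u^2v/2}\bigr)\bigr|\leq c.
$$
The left-hand side does not depend on $c$ or $t$. So all the $\alpha_j$
vanish.

For the general case we fix $n$ and use descending induction on $r$. If
$r=n$, all orders are $1$ and the sequences are irreducible. Now let
$r<n$ and fix $\eta>0$. If a kernel $h$ has operator norm $\sigma>\eta$
for some splitting, subtract from it a leading term $\sigma\,u\ot w$ of
its singular value decomposition. This lowers $\|h\|_2^2$ by $\sigma^2$.
The unit vectors $u$ and $w$ are obtained by integrating $h/\sigma$
against $\bar w$ and $\bar u$, so that $\|u\|_*$ and $\|w\|_*$ are at
most $\|h\|_*/\eta$. Start from $g_l^i$ and repeat this operation as
long as possible. The number of steps is bounded in $l$, so all the
sequences obtained are flat. We end with a flat sequence $g^{i,\eta}_l$
whose operator norms are all at most $\eta$, with
$\|g_l^{i,\eta}\|_2\leq\|g_l^i\|_2$. Moreover $g_l^i-g_l^{i,\eta}$ is a
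sum of boundedly many tensor products of two flat sequences (there are
finitely many splittings, and we may insert zero terms). By the
induction hypothesis and the symmetry of $\vf_{l,n}$, replacing every
$g^i_l$ by $g_l^{i,\eta}$ changes our scalar product by $o(1)$. If
$\eta=\eta_l$ tends to $0$ slowly enough, this is still true and the
$g_l^{i,\eta_l}$ are still flat. They are then irreducible, and the
first case applies.
\end{proof}

\begin{Prop}\label{small}
Let $(\vf_l)$ be evanescent and $n\geq0$. Let $g_l(p)$ be kernels of
order $n$, measurable in $p\in V_l$, such that $\|g_l(p)\|_2$ and
$\|g_l(p)\|_*$ are bounded by a constant $C$. Then
$$
\int|\langle\vf_{l,n}(p),g_l(p)\rangle|\,d\pi_l(p)\to0.
$$
\end{Prop}
\begin{proof}
For a given $n$, it suffices to treat the case with no parameter.
Indeed, suppose that the integrals stay away from $0$ along a
subsequence. The integrands are bounded in $L^2(\pi_l)$ and the masses
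are bounded. So there are $\delta>0$ and sets $V_l'$ with
$\pi_l(V'_l)\geq\delta$, on which the integrand is at least $\delta$ and
$\sum_kk!\,s^k\|\vf_{l,k}(p)\|_2^2\leq1/\delta$. Choose $t_j\leq s/j$
satisfying (\ref{evan}) with $c=1/j$. The function
$$
p\mapsto\sum_{j\geq1}2^{-j}\,\PP\bigl(|\vf_l^{[t_j]}(p)|>1/j\bigr)
$$
tends to $0$ in $L^1(\pi_l)$, hence along some points $p_l\in V_l'$.
Then $(\vf_l(p_l))$ is a counterexample with no parameter.

We now argue by induction on $n$, with no parameter. For $n=0$ we have
$\vf_{l,0}=\E\vf_l^{[t]}$, so (\ref{evan}) and the $L^2$ bound give
$\limsup|\vf_{l,0}|\leq c$ for each $c>0$. Let $n\geq1$. Fix $\vep>0$
and a set $S\subset\{1,\dots,n\}$ of cardinality $k\geq1$. Put
$$
B_S=B_{S,l}=\{y\in Y^S:\ \|g_l(y,\cdot)\|_2>\vep\}.
$$
For $S'\subset S$, let $b_{S'}$ be the density on $Y^{S'}$ of the
projection of $m^S|_{B_S}$. By Chebyshev's inequality, the mass of $B_S$
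and all the functions $b_{S'}$ are bounded by $\max(1,C^2/\vep^2)$. In
particular the $b_{S'}$ are bounded in $L^2$, uniformly in $l$.

We claim that the families
$\psi_{l,j}(y)=\frac{(j+k)!}{j!}\vf_{l,j+k}(y,\cdot)$, with parameter
$y\in(B_S,m^S)$, form an evanescent sequence. Clearly
$\|\psi_l\|_{(s/2)}$ is bounded. Take $c>0$ and $t\leq s/2$ satisfying
(\ref{evan}). Let $N$ be the Poisson process of intensity $tm$ underlying
$x_{[0,t]}$, and let $\mathcal E_l=\{|\vf_l^{[t]}|>c\}$. By (\ref{diff}),
$\psi_l^{[t]}(y)$ is a signed sum of the $2^k$ values of $\vf_l^{[t]}$
obtained by adding to $N$ the points $y_i$, $i\in S'$, where $S'$ runs
over the subsets of $S$. The multivariate Mecke formula
\cite[Chapter~4]{La-Pe} gives
$$
\int_{B_S}\PP\Bigl(\mathcal E_l\mbox{ holds for }
N+\sum_{i\in S'}\delta_{y_i}\Bigr)\,dm^S(y)
=t^{-|S'|}\,\E(\mathbf 1_{\mathcal E_l}W_l),
$$
where $W_l$ is the sum of $b_{S'}$ over the tuples of distinct points of
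$N$. We have
$$
W_l=\sum_{S''\subset S'}t^{|S'|-|S''|}\,I^t_{|S''|}(b_{S''}),
$$
so $W_l$ is bounded in $L^2$. As $\PP(\mathcal E_l)\to0$, the integral
tends to $0$. Hence $(\psi_l)$ satisfies (\ref{evan}) with the constant
$2^kc$, and the claim follows.

Let $g'_l$ be any kernel with $|g_l'|\leq|g_l|$ which vanishes unless
the variables indexed by $S$ lie in $B_S$. For a.e.\ $y\in B_S$, both
$\|g'_l(y,\cdot)\|_2$ and $\|g'_l(y,\cdot)\|_*$ are at most $C$. The
induction hypothesis, applied to $(\psi_l)$ at the order $n-k$, yields
$$
|\langle\vf_{l,n},g'_l\rangle|\leq
\int_{B_S}|\langle\vf_{l,n}(y,\cdot),g_l'(y,\cdot)\rangle|\,dm^S(y)\to0.
$$
Let $g_l^\vep$ be equal to $0$ if for some $S$ the variables indexed by
$S$ lie in $B_S$, and to $g_l$ otherwise. Then $\|g_l^\vep\|_*\leq\vep$.
The difference $g_l-g_l^\vep$ is a sum of at most $2^n$ kernels of the
type $g_l'$, so $\langle\vf_{l,n},g_l-g_l^\vep\rangle\to0$. This remains
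true when $\vep=\vep_l$ tends to $0$ slowly enough. The sequence
$g_l^{\vep_l}$ is flat, and Lemma~\ref{flat} with $r=1$ completes the
proof.
\end{proof}

\section{Concentration and relative weak mixing}\label{Conc}

The sets $U_{l,\vep}$ may have small measure, so an estimate of
expectations will not be sufficient. The two lemmas below will show that
the relevant random variables are asymptotically constant.

\begin{Lemma}\label{conc}
Let $G_0,\dots,G_K$ be square-integrable functions on a L\'evy system,
let $\alpha\in\R$, and let $\rho$ be a bounded Lipschitz function on
$\C^K$. Let $L_l\to\infty$ and $a_\theta>0$ with $\|a\|<\infty$. Put
$\rho_\theta=\rho(\hat{G_1}(\theta)/a_\theta,\dots,
\hat{G_K}(\theta)/a_\theta)$. Then each of the sums
$$
\sum_\theta a_\theta^2\,\rho_\theta,\qquad
\sum_\theta a_\theta\,\hat{G_0}(\theta-\alpha)\,\rho_\theta
$$
differs from its expectation by $o(1)$ in $L^1$.
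\end{Lemma}
\begin{proof}
Truncating $\hat{G_0}(\theta-\alpha)/a_\theta$ radially at the level $b$
changes the second sum by at most $\|\rho\|_\infty\|G_0\|_2^2/b$ in
$L^1$, by (\ref{parseval}). So it is enough to consider
$$
\Psi(u)=\sum_\theta a_\theta^2\,\phi(u_\theta/a_\theta),\qquad
u_\theta=\bigl(\hat{G_0}(\theta-\alpha),\hat{G_1}(\theta),\dots,
\hat{G_K}(\theta)\bigr),
$$
where $\phi$ is real, bounded and Lipschitz on $\C^{K+1}$. By uniform
approximation we may suppose that $\phi$ has bounded first and second
derivatives. Then, as a function on $\ell^2(\Theta_l;\C^{K+1})$, $\Psi$
has a bounded and Lipschitz gradient, uniformly in $l$. By
(\ref{parseval}) and density, we may also suppose that
$G=(G_0,\dots,G_K)$ is in $L^4$ and has a finite chaos expansion. Let
$\gamma_n$ be the squared norm of its component in the $n$-th chaos.

Cut $[0,1]$ into $k$ equal intervals $A_i$. Let $G^{(i)}$ and $u^{(i)}$
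be obtained from $G$ and $u$ by replacing $x_{A_i}$ with an independent
copy. All these functions live on a product of $2k$ weakly mixing
systems. By (\ref{parseval}) and the mean ergodic theorem, the Gram
matrix
$\Gamma_l(i,j)=\operatorname{Re}\langle u-u^{(i)},u-u^{(j)}\rangle$
converges in $L^2$ to
$\Gamma(i,j)=\E\operatorname{Re}\langle G-G^{(i)},G-G^{(j)}\rangle$.
By (\ref{cond}), for $i\neq j$,
\begin{align*}
\Gamma(i,i)&=2\sum_n\bigl(1-(1-\tfrac1k)^n\bigr)\gamma_n=O(k^{-1}),\\
\Gamma(i,j)&=\sum_n\bigl(1-2(1-\tfrac1k)^n+(1-\tfrac2k)^n\bigr)\gamma_n
=O(k^{-2}).
\end{align*}
So the operator norm of $\Gamma$ is $O(1/k)$. The Efron--Stein
inequality \cite{Ef-St} and Taylor's formula at $u$ give
$$
\operatorname{Var}\Psi(u)\leq
\frac12\sum_i\E|\Psi(u)-\Psi(u^{(i)})|^2\leq
C\,\E\|\Gamma_l\|_{\rm op}+C\sum_i\E\,\Gamma_l(i,i)^2,
$$
where $C$ does not depend on $k$ or $l$. Hence
$\limsup_l\operatorname{Var}\Psi(u)=O(1/k)$, and $k$ is arbitrary.
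\end{proof}

\begin{Lemma}\label{rwm}
Let $\la$ be an ergodic joining of $R$ with a L\'evy system $X$, and let
$\ck$ be the Kronecker factor of $(Z\times X,\la)$. If
$r\in L^\infty(\la)$ and $\E(r|\ck\vee\cb)=0$, then the functions
$\kappa_n=\E(r\cdot\bar r\circ T^n\,|\,x_{[0,1/2]})$ satisfy
$$
\frac1L\sum_{n<L}\|\kappa_n\|_2^2\to0\quad\mbox{as }L\to\infty.
$$
\end{Lemma}
\begin{proof}
Let $(\la_x)$ be the disintegration of $\la$ over $X$. Let
$x_1,x_2,x_1',x_2'$ be independent copies of $x_{[0,1/2]}$. Given these,
choose $z$, $\tilde z$, $z'$ and $z''$ independently, the first two with
law $\la_{x_1+x_2}$, the third with law $\la_{x_1+x_2'}$ and the fourth
with law $\la_{x_1'+x_2}$. This defines an invariant measure. Let
$u(z,z';x_1,x_2,x_2')$ be the limit of the ergodic averages of
$$
r(z,x_1+x_2)\,\bar r(z',x_1+x_2').
$$
The $n$-th autocorrelation of this product is $\|\kappa_n\|_2^2$. So the
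limit in the statement is $\|u\|_2^2$, and we have to show that $u=0$.
Define
\begin{align*}
v(z,\tilde z;x_1,x_2)&=\iint u(z,z';x_1,x_2,x_2')\,
\bar u(\tilde z,z';x_1,x_2,x_2')\,d\la_{x_1+x_2'}(z')\,d\PP(x_2'),\\
w&=\int\bar u(z,z';x_1,x_2,x_2')\,u(z,z'';x_2,x_1,x_1')\,
d\la_{x_1+x_2}(z).
\end{align*}
Both functions are bounded and invariant.

The extension $(x_1,x_2)\mapsto x_1+x_2$ is relatively weakly mixing. By
(\ref{relwm}), $v$ depends on $(x_1,x_2)$ only through the sum, so it is
symmetric in $x_1$ and $x_2$. Fubini's theorem then gives
\beq\label{wv}
\E|w|^2=\E\bigl(\bar v(z,\tilde z;x_1,x_2)\,v(z,\tilde z;x_2,x_1)\bigr)
=\E|v|^2.
\eeq
On the other hand, $w$ is a function of the two triples
$(z',x_1,x_2')$ and $(z'',x_1',x_2)$. These are independent copies of an
ergodic system, whose Kronecker factor is $\ck$ by (\ref{relwm}). Being
invariant, $w$ lies in the closed span of the products
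$\zeta\ot\bar\zeta$, where $\zeta$ is an eigenfunction of $\la$. But by
assumption $\E(\zeta\cdot r\circ T^n|\cb)=0$ for every eigenfunction
$\zeta$ and every $n$. It follows that
$$
\int\bar u(z,z';x_1,x_2,x_2')\,\zeta(z',x_1+x_2')\,d\la_{x_1+x_2'}(z')=0.
$$
Thus $w$ is orthogonal to all these products, and $w=0$. By (\ref{wv}),
$v=0$. For fixed $(x_1,x_2)$, $v$ is the kernel of $UU^*$, where $U$ is
the Hilbert--Schmidt operator from functions of $(z',x_2')$ to functions
of $z$ with kernel $u$. Hence $u=0$.
\end{proof}

\section{Dominated periodograms and disjointness}\label{Disj}

We can now prove a criterion which concerns one function at a time.

\begin{Prop}\label{crit}
Let $\la$ be an ergodic joining of an automorphism $R$ with a L\'evy
system $X$. If $f\in L^\infty(\mu)$ has mean zero and a dominated
periodogram, then $\E(f|\cb)=0$.
\end{Prop}
\begin{proof}
Suppose that $F=\E(f|\cb)\neq0$. Let $L_l$, $a_\theta$ and $U_{l,\vep}$
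be given by the assumption on $f$.

\smallskip
\emph{Step 1: large values on small intervals.}
For some $n\geq1$, the component $F'$ of $F$ in the $n$-th chaos has
norm $\delta>0$. By (\ref{parseval}) and the ergodic theorem, both
$\sum_\theta\hat f(\theta)\overline{\hat{F'}(\theta)}$ and
$\sum_\theta|\hat{F'}(\theta)|^2$ tend to $\delta^2$ in probability. So,
by the Cauchy--Schwarz inequality,
$\sum_\theta a_\theta|\hat{F'}(\theta)|\geq\delta^2/3$ on
$U_{l,\delta/2}$, except on a set whose probability tends to $0$. Hence
\beq\label{nonzero}
\liminf_l\sum_\theta a_\theta\,\E|\hat{F'}(\theta)|>0.
\eeq
Give to $\theta\in\Theta_l$ the mass $\pi_l(\theta)=a_\theta^2$, and let
$\vf_l(\theta)$ be the sequence of kernels of $\hat F(\theta)/a_\theta$.
Then $\|\vf_l\|_{(1)}=\|F\|_2$. Let $g_l(\theta)$ be the $n$-th kernel
of the function $\hat{F'}(\theta)/|\hat{F'}(\theta)|$, where $0/0=0$.
The sum in (\ref{nonzero}) equals
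$n!\int\langle\vf_{l,n},g_l\rangle\,d\pi_l$. By (\ref{bounded}) and
Proposition~\ref{small}, $(\vf_l)$ is not evanescent. So there is $c>0$
such that (\ref{evan}) fails for all sufficiently small $t$.

Fix an integer $K\geq\max(2,8/c)$ so large that (\ref{evan}) fails for
$t=1/(2K)$. Cut $[0,1/2]$ into $K$ equal intervals $A_1,\dots,A_K$, and
put
$$
F_i=\E(F|x_{A_i}),\qquad\xi_{i,\theta}=\hat{F_i}(\theta)/a_\theta.
$$
For each $\theta$, the $\xi_{i,\theta}$ are independent and identically
distributed. After passing to a subsequence,
$\sum_\theta a_\theta^2\,\PP(|\xi_{1,\theta}|>c)$ is bounded away from
$0$. Let $\chi:[0,\infty)\to[0,1]$ be a Lipschitz function equal to $0$
on $[0,c/2]$ and to $1$ on $[c,\infty)$. Put
$$
p_\theta=\E\chi(|\xi_{1,\theta}|),\qquad
s_l=\sum_\theta a_\theta^2\,p_\theta^K.
$$
By H\"older's inequality,
\beq\label{sl}
\liminf_ls_l>0.
\eeq

\smallskip
\emph{Step 2: Riesz products.}
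For $k\in\{-1,0,1\}$ and $\xi\in\C$, let
$\chi_k(\xi)=\chi(|\xi|)(\bar\xi/|\xi|)^k$. These functions are bounded
and Lipschitz. For $\bk\in\{-1,0,1\}^K$ and $j\in\{0,1\}$, define
$$
b^\bk_\theta=\prod_{i=1}^K\chi_{k_i}(\xi_{i,\theta}),\qquad
\rho^j_\theta=\sum_{k_1+\dots+k_K=j}2^{-|k_1|-\dots-|k_K|}\,b^\bk_\theta.
$$
Then $\rho^0_\theta$ and $\rho^1_\theta$ are the Fourier coefficients of
orders $0$ and $1$ of the non-negative function
$$
\omega\mapsto\prod_{i=1}^K\Bigl(\chi_0(\xi_{i,\theta})+
\operatorname{Re}\bigl(e(\omega)\chi_1(\xi_{i,\theta})\bigr)\Bigr).
$$
Therefore $|\rho^1_\theta|\leq\rho^0_\theta\leq2^K$. For
$g\in L^2(\la)$, put
$$
P_l=\sum_\theta a_\theta^2\,\rho^0_\theta,\qquad
Q_l(g)=\sum_\theta a_\theta\,\hat g(\theta)\,\rho^1_\theta.
$$
We have $\|Q_l(g)\|_2\leq2^K\|a\|\,\|g\|_2$. By the definition of
$U_{l,\vep}$,
\beq\label{upper}
|Q_l(f)|\leq P_l+2^K\|a\|\,\vep\quad\mbox{on }U_{l,\vep}.
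\eeq
For $\bn\in\Z^K$, let $T^\bn$ be the automorphism of the product system
$(x_{A_1},\dots,x_{A_K})$ which acts by $T^{n_i}$ on the $i$-th
coordinate. By (\ref{shift}) and the Lipschitz property, for each fixed
$\bn$,
\beq\label{bshift}
a_\theta\,b^\bk_\theta\circ T^\bn\approx
e(-\theta\,\bk\cdot\bn)\,a_\theta\,b^\bk_\theta.
\eeq

\smallskip
\emph{Step 3: the expectations.}
We claim that
\beq\label{means}
\E P_l=s_l+o(1),\qquad\operatorname{Re}\E Q_l(f)\geq2s_l+o(1).
\eeq
Let $\epsilon_\theta=a_\theta\,\E\chi_1(\xi_{1,\theta})$, so that
$|\epsilon_\theta|\leq\frac2c\|\hat{F_1}(\theta)\|_2$. Fix $q\geq1$ and
let $d(\theta)=\frac1q\sum_{j<q}e(j\theta)$ and
$F_1^q=\frac1q\sum_{j<q}F_1\circ T^j$. From (\ref{shift}) and the
invariance of $\PP$ we get
$\epsilon_\theta\approx\overline{d(\theta)}\,\epsilon_\theta$ and
$d(\theta)\hat{F_1}(\theta)\approx\hat{F_1^q}(\theta)$. Hence
$$
\limsup_l\sum_\theta|\epsilon_\theta|^2\leq\frac4{c^2}\|F_1^q\|_2^2.
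$$
The right-hand side tends to $0$ as $q\to\infty$, since $\E F_1=0$. By
independence, the terms with $\bk\neq0$ therefore contribute $o(1)$ to
$\E P_l$. The term $\bk=0$ gives $s_l$.

Now fix $\bk$ with $k_1+\dots+k_K=1$. For square-integrable functions
$G$ of $(x_{A_1},\dots,x_{A_K})$, consider the uniformly bounded linear
forms
$$
\Lambda_l(G)=\sum_\theta a_\theta\,\E\bigl(\hat G(\theta)\,b^\bk_\theta\bigr).
$$
If $\bk\cdot\bn=0$, then $\Lambda_l(G\circ T^\bn-G)\to0$ by
(\ref{bshift}). It follows that $\Lambda_l(G)-\Lambda_l(G^\bn)\to0$,
where $G^\bn$ is the projection of $G$ on the $T^\bn$-invariant
functions. We apply this to $G=\E(f|x_{A_1},\dots,x_{A_K})$.

If $\bk$ has more than one non-zero coordinate, we can choose $\bn$
orthogonal to $\bk$ with no zero coordinate. By weak mixing $T^\bn$ is
ergodic, so $G^\bn=0$ and $\Lambda_l(G)\to0$. Otherwise $\bk$ is the
$i$-th basis vector for some $i$. We take $n_i=0$ and $n_j=1$ for
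$j\neq i$. Then $G^\bn=F_i$, and
$$
\Lambda_l(F_i)=\sum_\theta a_\theta^2\,
\E\bigl(|\xi_{i,\theta}|\,\chi(|\xi_{i,\theta}|)\bigr)\,p_\theta^{K-1}
\geq\frac c2\,s_l.
$$
Each of the $K$ basis vectors has weight $1/2$ in $\rho^1_\theta$, and
$Kc/4\geq2$. This proves (\ref{means}).

\smallskip
\emph{Step 4: concentration.}
By Lemma~\ref{conc}, applied to the L\'evy system $\Omega$, we have
$P_l-\E P_l\to0$ in $L^1$. We will show that also
\beq\label{Qconc}
Q_l(f)-\E Q_l(f)\to0\quad\mbox{in }L^1.
\eeq
Write $f=r+f'$, where $f'=\E(f|\ck\vee\cb)$ and $\ck$ is as in
Lemma~\ref{rwm}. We have
$$
Q_l(r)=\frac1L\sum_{j<L}\beta_j\cdot r\circ T^j,\qquad
\beta_j=\sum_\theta e(-j\theta)\,a_\theta\,\rho^1_\theta.
$$
The $\beta_j$ are functions of $(x_{A_1},\dots,x_{A_K})$, and
$\frac1L\sum_j|\beta_j|^2\leq4^K\|a\|^2$ everywhere. For a function on
$Z\times X$, conditioning on $(x_{A_1},\dots,x_{A_K})$ is the same as
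conditioning on their sum $x_{[0,1/2]}$. So, expanding the square and
using the Cauchy--Schwarz inequality, we get
$$
\E|Q_l(r)|^2\leq4^K\|a\|^2
\Bigl(\frac1{L^2}\sum_{j,j'<L}\|\kappa_{|j-j'|}\|_2^2\Bigr)^{1/2}.
$$
This tends to $0$ by Lemma~\ref{rwm}.

The function $f'$ is a limit in $L^2$ of finite sums of products
$\zeta G$, where $G\in L^2(\cb)$, $|\zeta|=1$ and
$\zeta\circ T=e(\alpha)\zeta$ for some $\alpha$. Since the operators
$Q_l$ are uniformly bounded, it is enough to consider one such product.
We have $\hat{\zeta G}(\theta)=\zeta\,\hat G(\theta-\alpha)$. By
Lemma~\ref{conc}, there are constants $\gamma_l$ such that
$Q_l(\zeta G)-\gamma_l\zeta\to0$ in $L^1$. If $e(\alpha)=1$, then
$\zeta$ is constant by ergodicity, and there is nothing more to prove.
Otherwise, note that (\ref{bshift}) gives
$a_\theta\rho^1_\theta\circ T\approx e(-\theta)a_\theta\rho^1_\theta$.
Together with (\ref{shift}), this shows that
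$Q_l(g)\circ T-Q_l(g)\to0$ in $L^1$ for every $g$. Thus
$\gamma_l(e(\alpha)-1)\to0$, and $Q_l(\zeta G)\to0$ in $L^1$. This
proves (\ref{Qconc}).

\smallskip
Finally, fix $\vep>0$. Since $\liminf_l\mu(U_{l,\vep})>0$, there are
points of $U_{l,\vep}\times\Omega$ at which (\ref{upper}) holds and both
$P_l$ and $Q_l(f)$ are within $o(1)$ of their expectations. By
(\ref{means}),
$$
2s_l\leq s_l+2^K\|a\|\,\vep+o(1).
$$
As $\vep$ is arbitrary, $s_l\to0$. This contradicts (\ref{sl}).
\end{proof}

\begin{Prop}\label{main}
Every ergodic automorphism of positive local rank is disjoint from every
ID system.
\end{Prop}
\begin{proof}
Consider an ergodic joining of such an automorphism with a L\'evy
system. By Propositions~\ref{dom} and~\ref{crit}, $\E(f|\cb)=0$ for all
bounded $f$ of mean zero on $Z$. So the joining is the product measure.
\end{proof}

\begin{Remark}\em
A non-trivial system is not disjoint from itself. Hence no non-trivial
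ID system has positive local rank. In particular, no non-trivial factor
of an ergodic Poisson suspension has finite rank.
\end{Remark}

\section{Joinings with JP($n$) systems}\label{JP}

Proposition~\ref{main} can be combined with joining primeness. When
$R_0$ is trivial, the next statement reduces to the theorem of
\cite{Le-Pa-Ro} on ID systems for $n=1$, and to that of \cite{Ku-Pa} for
general $n$.

\begin{Prop}\label{joint}
Let $R_0$ be either a weakly mixing automorphism of positive local rank
or the one-point system. Let $R_1$ be a JP($n$) system. Then every
ergodic joining $R$ of $R_0$ and $R_1$ is disjoint from every ID system.
\end{Prop}
\begin{proof}
Take an ergodic joining of $R$ with a L\'evy system $X$ and extend it to
$\Omega$. Cut $[0,1]$ into $n+1$ equal intervals $A_i$. By
Proposition~\ref{main}, $R_0$ is independent of $\Omega$. So $R_1$ is
joined ergodically with the direct product of the weakly mixing systems
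$R_0,x_{A_1},\dots,x_{A_{n+1}}$. By the JP($n$) property, some $x_{A_i}$
is independent of $R_0\vee R_1$.

Let $f$ be a square-integrable function of mean zero on the space of
$R$, and let $F=\E(f|\cb)$. Then $\E(F|x_{A_i})=\E(f|x_{A_i})=0$. By
(\ref{cond}), all the kernels of $F$ vanish, so $F=0$.
\end{proof}

\begin{Remark}\em
The paper \cite{Le-Pa-Ro} also deals with Thouvenot's ergodically ID
systems, which are defined by a tree of independent factors. Our proofs
rely on the Gaussian and Poisson structure, and we make no claim about
that larger class.
\end{Remark}

\subsection{Examples}

Interval exchange transformations, with any non-atomic ergodic invariant
measure, and primitive substitution systems have finite rank (see
\cite{Fe}). They are therefore disjoint from all ID systems.

We finally check that Proposition~\ref{main} covers systems outside all
the classes JP($n$). Consider sequences $(R_i)_{i\geq1}$ of automorphisms
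of $[0,1]$, with the product of the weak topologies. Rank one is a
$G_\delta$ property, so the sequences for which $\prod_iR_i$ has rank one
form a $G_\delta$ set. This set contains all the sequences in which
$R_i$ is conjugate to the $p_i$-adic odometer, where $p_i$ is the $i$-th
prime, because the product is then an odometer. By Halmos' conjugacy
lemma, it is dense. Weak mixing is also generic, so there exists a rank
one automorphism $R=\prod_iR_i$ with all the $R_i$ weakly mixing. For
each $n$, the natural joining of $R$ with its factor
$R_1\times\dots\times R_{n+1}$ shows that $R$ is not JP($n$).

\begin{thebibliography}{99}

\bibitem{Av-Ro} N. Avraham-Re'em, E. Roy, \emph{Ergodicity and weak
mixing for group-indexed infinitely divisible stationary processes},
arXiv:2601.17988.

\bibitem{Br-Fr} J. Brzykcy, K. Fr\c{a}czek, \emph{Disjointness of
interval exchange transformations from systems of probabilistic origin},
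arXiv:0908.0140.

\bibitem{De-Se} A. De, R. Servedio, \emph{Efficient deterministic
approximate counting for low-degree polynomial threshold functions},
arXiv:1311.7178.

\bibitem{De-Fr-Le-Pa} Y. Derriennic, K. Fr\c{a}czek, M. Lema\'nczyk,
F. Parreau, \emph{Ergodic automorphisms whose weak closure of
off-diagonal measures consists of ergodic self-joinings}, Colloq. Math.
\textbf{110} (2008).

\bibitem{Ef-St} B. Efron, C. Stein, \emph{The jackknife estimate of
variance}, Ann. Statist. \textbf{9} (1981).

\bibitem{Fe} S. Ferenczi, \emph{Systems of finite rank}, Colloq. Math.
\textbf{73} (1997).

\bibitem{Fu} H. Furstenberg, \emph{Disjointness in ergodic theory,
minimal sets, and a problem in Diophantine approximation}, Math. Systems
Theory \textbf{1} (1967).

\bibitem{Gl} E. Glasner, \emph{Ergodic Theory via Joinings}, Amer. Math.
Soc., 2003.

\bibitem{He-Ma-Po} R. Herry, D. Malicet, G. Poly, \emph{Limit
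distributions for polynomials with independent and identically
distributed entries}, arXiv:2412.06749.

\bibitem{Ja-Ro-Ru} \'E. Janvresse, E. Roy, T. de la Rue, \emph{Poisson
suspensions and Sushis}, arXiv:1509.07802.

\bibitem{Ka-Le} A. Kanigowski, M. Lema\'nczyk, \emph{Spectral theory of
dynamical systems}, arXiv:2006.11616.

\bibitem{Ku-Pa} J. Ku\l aga-Przymus, F. Parreau, \emph{Disjointness
properties for Cartesian products of weakly mixing systems},
arXiv:1112.5545.

\bibitem{La-Pe} G. Last, M. Penrose, \emph{Lectures on the Poisson
Process}, Cambridge Univ. Press, 2018.

\bibitem{Le-Pa-Ro} M. Lema\'nczyk, F. Parreau, E. Roy, \emph{Joining
primeness and disjointness from infinitely divisible systems}, Proc.
Amer. Math. Soc. \textbf{139} (2011), arXiv:0910.5492.

\bibitem{Ma} G. Maruyama, \emph{Infinitely divisible processes}, Theory
Probab. Appl. \textbf{15} (1970).

\bibitem{Nu-Pe} D. Nualart, G. Peccati, \emph{Central limit theorems for
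sequences of multiple stochastic integrals}, Ann. Probab. \textbf{33}
(2005).

\bibitem{Pa-Ro} F. Parreau, E. Roy, \emph{Prime Poisson suspensions},
arXiv:1205.4516.

\bibitem{Pe-So-Ta-Ut} G. Peccati, J. L. Sol\'e, M. S. Taqqu, F. Utzet,
\emph{Stein's method and normal approximation of Poisson functionals},
Ann. Probab. \textbf{38} (2010).

\bibitem{Pe-Ta} G. Peccati, M. S. Taqqu, \emph{Wiener Chaos: Moments,
Cumulants and Diagrams}, Springer, 2011.

\bibitem{Po} S. Popa, \emph{Cocycle and orbit equivalence superrigidity
for malleable actions of $w$-rigid groups}, Invent. Math. \textbf{170}
(2007).

\bibitem{Ro} E. Roy, \emph{Ergodic properties of Poissonian ID
processes}, Ann. Probab. \textbf{35} (2007).

\bibitem{Ru} T. de la Rue, \emph{Rang des syst\`emes dynamiques
gaussiens}, Israel J. Math. \textbf{104} (1998).

\end{thebibliography}

\end{document}
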